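# A short proof of Tacy's $L^p$ estimates for joint quasimodes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive Tacy's $L^p$ bounds for joint quasimodes from a single $L^2$ restriction inequality, which is proved by a commutator argument. The inequality gives the $L^\infty$ bound directly. After a rescaling it also gives the dispersive estimate needed at the critical exponent. The proof uses no inductive elimination of variables, no parametrix for a propagator, and no earlier $L^p$ theorem for quasimodes.

## 1. Introduction

Let $M$ be a compact $n$-dimensional manifold. Let $P_1,\dots,P_r$ be semiclassical pseudodifferential operators on $M$ with real principal symbols $p_1,\dots,p_r$ independent of $h$. The operators need not commute or be self-adjoint.

A family $u=u_h$ with $\|u\|_2=1$ is a *localised strong joint quasimode* if, for some $\chi_0\in C_c^\infty(T^*M)$ and all integers $k_j\ge0$,
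$$
u=\chi_0(x,hD)u+O_{C^\infty}(h^\infty),\qquad
\|P_1^{k_1}\cdots P_r^{k_r}u\|_2\le C_k\,h^{k_1+\dots+k_r}.\tag{1}
$$
We consider two conditions at each common zero of $p_1,\dots,p_r$ in $\operatorname{supp}\chi_0$.

* **(A)** The differentials $d_\xi p_1,\dots,d_\xi p_r$ are linearly independent.
* **(B)** For some $j$, the Hessian $\partial_\xi^2p_j$ is nondegenerate on $\bigcap_k\ker d_\xi p_k$.

Condition (A) is conditions (1) and (2) of [T], where a smooth hypersurface means a regular zero set. Condition (B) is condition (3) of [T], because the restricted Hessian is a nonzero multiple of the compressed shape operator $\gamma S_j\gamma^*$. We allow $j$ to depend on the point.

**Theorem** (Tacy [T]). *Let $d=n-r\ge1$ and $q=2(d+2)/d$. Assume (1), (A) and (B). Then $\|u\|_p\le Ch^{-\delta(p)}$, where*
$$
\delta(p)=\begin{cases}\dfrac d2-\dfrac{d+1}{p},& q\le p\le\infty,\\[2mm]
\dfrac d4-\dfrac d{2p},&2\le p\le q.\end{cases}
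$$
*The bound $\|u\|_\infty\le Ch^{-d/2}$ does not require (B), and it also holds when $r=n$.*

### Previous work

The case $r=1$ is due to Sogge [So] for the Laplacian and to Koch, Tataru and Zworski [KTZ] in general. Sarnak [Sa] and Marshall [M] treated joint eigenfunctions on locally symmetric spaces. For commuting operators, Eswarathasan, Greenleaf and Keeler [EGK] proved pointwise Weyl laws under a condition of type (A). Wu and Xiao [WX] reproved the $L^\infty$ bound for exact joint eigenfunctions of quantum integrable systems, using parametrices and repeated stationary phase.

To my knowledge, the only existing proof of the full theorem is Tacy's. It has three parts:

1. It eliminates $r-1$ frequency variables one at a time, tracking the curvature at each stage.
2. It applies [KTZ] on slices. That result rests on a WKB parametrix and stationary phase.
3. It runs $r-1$ nested Duhamel arguments and estimates the iterated errors of all the reduced equations.

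### What is new

The contribution of this paper is the proof. Proposition 1 below treats the $r$ equations at once, without reducing them. It replaces the inductions in parts 1 and 3. Its case $r=n$ implies the dispersive estimate, so it also replaces the parametrix behind part 2. A Duhamel argument for the $q$th power of the solution then requires only one reduced equation, with its error measured only in $L^2$.

The proof also uses the products in (1) only in the order written. The argument of [T] uses other orders as well, and reordering is not automatic, since $[P_j,P_k]$ is in general only $O(h)$.

Several ideas are borrowed. Slicing comes from [T]. Averaging over the unitary groups is standard for commuting operators, as in [WX]. The iterated commutator is in the spirit of Jensen, Mourre and Perry [JMP]. Deducing decay from a Sobolev-type inequality for conjugated position operators is a form of Klainerman's vector field method [K]; see also [W]. The $TT^*$ argument is the usual one [KeT]. The $q$th-power Duhamel estimate is an elementary relative of the $U^p$–$V^p$ embeddings of [KoT].

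## 2. Standard tools

We use Riesz–Thorin interpolation, the Hardy–Littlewood–Sobolev inequality, and four textbook facts about the Weyl quantisation $c^w=c^w(x,hD)$ on $\mathbb R^n$. For these facts see [Z, Chapters 4 and 11].

Symbols may depend on $h\in(0,1]$ and on other parameters. All bounds, in hypotheses and in conclusions, are uniform in these. We use the following classes.

* $S$ consists of the symbols that are bounded together with all their derivatives.
* $S_K$ consists of the symbols in $S$ supported in a closed set $K$. We always assume that $\xi$ is bounded on $K$.
* $\widetilde S$ consists of the sums $\ell+c$, where $c\in S$ and $\ell$ is a real affine function of $x$ with bounded gradient.

We write $\Psi=\{c^w:c\in S\}$. The notations $O_S(\varepsilon)$ and $O_\Psi(\varepsilon)$ mean $\varepsilon$ times an element of $S$ or $\Psi$.

**(C1) Calculus.** $\Psi$ is an algebra of operators bounded on $L^2$. For $b,c\in S$ we have $(c^w)^*=\bar c^{\,w}$ and $b^wc^w=(bc)^w+O_\Psi(h)$. For $b,c\in\widetilde S$,
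$$
\tfrac ih[b^w,c^w]\in\Psi,\qquad \tfrac ih[c^w,\ell]=(\nabla\ell\cdot\partial_\xi c)^w.
$$

**(C2) Elliptic division.** Suppose $c\in S_K$, $b\in S$ and $|b|\gtrsim1$ on $K$. For each $N$ we can write $c^w=g^wb^w+h^Nm^w$ with $g\in S_K$ and $\langle\xi\rangle^nm\in S$. One finds $g=c/b+hg_1+\cdots$ term by term from the composition formula.

**(C3) Bernstein's inequality.** Write $x=(x',z)\in\mathbb R^r\times\mathbb R^{n-r}$. If $\langle\xi\rangle^nc\in S$, then
$$
\sup_{x'}\|(c^wf)(x',\cdot)\|_2\lesssim h^{-r/2}\|\langle hD\rangle^nc^wf\|_2\lesssim h^{-r/2}\|f\|_2.
$$
The first inequality is Cauchy–Schwarz in $\xi'$. When $r=n$, the left side means $\|c^wf\|_\infty$.

**(C4) Egorov's theorem.** Let $a_t\in\widetilde S$ be real and smooth in $t\in[-1,1]$. Let $U(t,s)$ be the unitary propagator, defined by $(hD_t+a_t^w)U(t,s)=0$ and $U(s,s)=I$. Then $U=U(t,s)$ preserves the Schwartz space $\mathscr S$, and $U\Psi U^*\subset\Psi$.

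This is often stated for compactly supported $a_t$, but the usual proof needs only $\nabla a_t\in S$. Indeed, solving transport equations along the Hamilton flow writes $Uc^wU^*$ as an element of $\Psi$ plus $h^N\int_s^tU(t,\sigma)m_\sigma^wU(t,\sigma)^*d\sigma$, with $m_\sigma\in S$. By Duhamel's formula, iterated commutators of $U$ with the $x_j$ and $hD_{x_j}$ are $O(1)$. Hence the $N$-fold commutators of $Uc^wU^*$ are $O(h^N)$ for every $N$, which is Beals's characterisation of $\Psi$ [Z, Chapter 8].

We use (C4) through two formulas. Differentiating in $\sigma$ shows that
$$
c^w-Uc^wU^*=\int_s^tU(t,\sigma)\,\tfrac ih[a_\sigma^w,c^w]\,U(t,\sigma)^*\,d\sigma .
$$
Therefore
$$
Uc^wU^*=c^w+O_\Psi(|t-s|)\qquad(c\in\widetilde S).\tag{2}
$$
Taking $c=\ell$ and applying (2) inside the integral gives
$$
U\ell U^*=\ell-\int_s^t(\nabla\ell\cdot\partial_\xi a_\sigma)^w\,d\sigma+O_\Psi(|t-s|^2).\tag{3}
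$$
Identities involving unbounded operators are understood on $\mathscr S$.

## 3. The restriction inequality

Let $1\le r\le n$. Write $x=(x',z)$ and $\xi=(\xi',\zeta)$, with $x',\xi'\in\mathbb R^r$.

**Proposition 1.** *Let $p_1,\dots,p_r\in\widetilde S$ be real, and put $\mathbf p=(p_1,\dots,p_r)$ and $X_j=h^{-1}p_j^w$. Suppose that $\|\partial_{\xi'}\mathbf p-I\|\le\frac12$ on $K$, and let $\chi\in S_K$. Then for $v\in\mathscr S$,*
$$
\sup_{x'}\|(\chi^wv)(x',\cdot)\|_2\lesssim\sum_{\alpha\in\{0,1\}^r}\|X^\alpha v\|_2,
\qquad X^\alpha=X_1^{\alpha_1}\cdots X_r^{\alpha_r}.
$$

The idea is to write $v$ as an average over the $r$ flows. These flows move transversally to a slice $\{x'=y\}$, so restrictions taken at times more than $h$ apart are almost orthogonal.

*Proof.* Fix $y\in\mathbb R^r$ and put $R_cf=(c^wf)(y,\cdot)$. A constant $0<\varepsilon\le1/r$ will be fixed in Step 2.

**Step 1: averaging.** The fundamental theorem of calculus, applied to $(1-s/\varepsilon)e^{-isX_j}f$, gives
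$$
f=\int_0^\varepsilon e^{-isX_j}\big(\varepsilon^{-1}+i(1-s/\varepsilon)X_j\big)f\,ds .
$$
Use this for $j=r,r-1,\dots,1$ in turn. We obtain
$$
v=\sum_{\alpha\in\{0,1\}^r}\int_{[0,\varepsilon]^r}\kappa_\alpha(\tau)\,W_\tau X^\alpha v\,d\tau,
\qquad W_\tau=e^{-i\tau_rX_r}\cdots e^{-i\tau_1X_1},
$$
with bounded scalar functions $\kappa_\alpha$. It therefore suffices to bound the operators $T_\alpha=\int\kappa_\alpha(\tau)R_\chi W_\tau\,d\tau$.

For $\tau\ne\sigma$ in $[0,\varepsilon]^r$, put $V=W_\tau W_\sigma^*$ and $\lambda=|\tau-\sigma|\le1$. We will show that
$$
\|R_cVR_e^*\|\lesssim_N h^{-r}(h/\lambda)^N\qquad\text{for all }c,e\in S_K\text{ and }N\ge0.\tag{4}
$$
The cases $N=0$ and $N=r+1$ then complete the proof:
$$
\|T_\alpha\|^2=\|T_\alpha T_\alpha^*\|\lesssim h^{-r}\iint\min\Big(1,\frac h{|\tau-\sigma|}\Big)^{r+1}d\tau\,d\sigma\lesssim1 .
$$

**Step 2: $V$ displaces the slice.** Put $\omega=(\tau-\sigma)/\lambda$ and $\ell(x)=\omega\cdot(x'-y)$, and hold these fixed. Factor $W_\tau=W_{>j}W_{\le j}$ according to the indices of its factors. By (2) and (C1),
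$$
\partial_{\tau_j}(W_\tau^*\ell W_\tau)=W_{\le j}^*\;i[X_j,\,W_{>j}^*\ell W_{>j}]\;W_{\le j}
=(\omega\cdot\partial_{\xi'}p_j)^w+O_\Psi(\varepsilon)
$$
throughout the cube. Integrate along the segment from $\sigma$ to $\tau$, and then conjugate by $W_\tau$, using (2) again. This gives $\ell-V\ell V^*=\lambda b^w$, that is,
$$
\ell V-V\ell=\lambda\,b^wV,\qquad b=\omega\cdot(\partial_{\xi'}\mathbf p)\,\omega+O_S(\varepsilon).\tag{5}
$$
The first term of $b$ is at least $\frac12$ on $K$. Fix $\varepsilon$ so small that $|b|\ge\frac14$ on $K$.

**Step 3: proof of (4).** The case $N=0$ follows from (C3). For $N\ge1$, write $c^w=g^wb^w+h^Nm^w$ by (C2). Since $\ell$ vanishes on the slice, (C1) gives
$$
R_g\,\ell=hR_{g'},\qquad g'=-i\,\omega\cdot\partial_{\xi'}g\in S_K .
$$
Likewise $\ell R_e^*=hR_{e'}^*$. Hence, by (5) and (C3),
$$
\begin{aligned}
R_cVR_e^*&=\lambda^{-1}R_g(\ell V-V\ell)R_e^*+h^NR_mVR_e^*\\
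&=\frac h\lambda\big(R_{g'}VR_e^*-R_gVR_{e'}^*\big)+O(h^{N-r}).
\end{aligned}
$$
So (4) for $N-1$ implies (4) for $N$. ∎

## 4. The same inequality gives dispersion

In this section operators act on $\mathbb R^d$, with variables $(z,\zeta)$, and $q=2(d+2)/d$.

**Proposition 2.** *Let $a_t\in S$ be real and smooth in $t$. Fix a real $\psi\in C_c^\infty(\mathbb R^{2d})$, a real invertible matrix $H$, and $t_0>0$. Suppose that*
$$
\|H^{-1}\partial_\zeta^2a_t-I\|\le\tfrac14\quad\text{on }\operatorname{supp}\psi,\quad\text{for }|t|\le t_0.
$$
*Then there is an open interval $J\ni0$ such that, for $v\in C_c^\infty(J\times\mathbb R^d)$ and $F=(D_t+h^{-1}a_t^w)v$,*
$$
\|\psi^wv\|_{L^q(J\times\mathbb R^d)}^q\lesssim h^{-1}\int_J\|v(s)\|_2^{q-1}\|F(s)\|_2\,ds .
$$

*Proof.* Let $U(t,s)$ be the propagator of $a_t^w$. Steps 1 and 2 reprove the Strichartz estimate of [KTZ], which [T] takes as an input.

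**Step 1: dispersion.** We claim that, for $s\ne t$ in a sufficiently short interval $J$,
$$
\|\psi^wU(t,s)\psi^w\|_{L^1\to L^\infty}\lesssim(h|t-s|)^{-d/2}.\tag{6}
$$
By taking adjoints we may assume $\theta=t-s>0$. Write $U=U(t,s)$. Fix $z_*\in\mathbb R^d$, and let $f(z)$ be the integral kernel of $\psi^w$ at $(z,z_*)$. Then
$$
|f(z)|\lesssim_N h^{-d}\langle(z-z_*)/h\rangle^{-N},
$$
and we must show that $\|\psi^wUf\|_\infty\lesssim(h\theta)^{-d/2}$. If $\theta\le h$, this follows from (C3), because $\|f\|_2\lesssim h^{-d/2}$.

Suppose $\theta>h$. Apply (3) to the components of $\ell(z)=H^{-1}(z_*-z)$:
$$
U\ell U^*=\ell+\theta\,b^w,\qquad b=\frac1\theta\int_s^tH^{-1}\partial_\zeta a_\sigma\,d\sigma+O_S(\theta).
$$
The symbol $b$ is real, since each $U\ell_jU^*$ is symmetric. If $J$ is short enough, then $\|\partial_\zeta b-I\|\le\frac12$ on $\operatorname{supp}\psi$.

Now substitute $z=z_*+\theta x$ and $\hbar=h/\theta$, so that $hD_z=\hbar D_x$. Then
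$$
X_j:=h^{-1}U\ell_jU^*=\hbar^{-1}p_j^w(x,\hbar D_x),\qquad
\mathbf p(x,\xi)=-H^{-1}x+b(z_*+\theta x,\xi).
$$
Since $\theta\le1$, these symbols and the cutoff $\psi(z_*+\theta x,\xi)$ satisfy the hypotheses of Proposition 1 uniformly, with $r=n=d$ and semiclassical parameter $\hbar$. Moreover $X^\alpha Uf=U(\ell/h)^\alpha f$. Therefore
$$
\|\psi^wUf\|_\infty\lesssim\sum_\alpha\|X^\alpha Uf\|_{L^2(dx)}
=\theta^{-d/2}\sum_\alpha\|(\ell/h)^\alpha f\|_{L^2(dz)}\lesssim(h\theta)^{-d/2}.
$$
This proves (6).

**Step 2: $TT^*$.** Interpolate (6) with the $L^2$ bound. Since $\frac d2(1-\frac2q)=\frac2q$, we get
$$
\|\psi^wU(t,t')\psi^w\|_{L^{q'}\to L^q}\lesssim(h|t-t'|)^{-2/q}.
$$
For fixed $s\in J$, the operator on the left is the kernel in $(t,t')$ of $TT^*$, where $Tf(t)=\psi^wU(t,s)f$. By Hardy–Littlewood–Sobolev, convolution with $|t|^{-2/q}$ maps $L^{q'}(\mathbb R)$ to $L^q(\mathbb R)$, as $2<q<\infty$. Hence
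$$
\|\psi^wU(\cdot,s)f\|_{L^q(J\times\mathbb R^d)}\lesssim h^{-1/q}\|f\|_2 .\tag{7}
$$

**Step 3: Duhamel for the $q$th power.** We have $\partial_s[U(t,s)v(s)]=iU(t,s)F(s)$, and $v$ vanishes near the left endpoint of $J$. Integrating $\partial_s|\psi^wU(t,s)v(s)|^q$ up to $s=t$ gives, pointwise in $z$,
$$
|\psi^wv(t)|^q\le q\int_J|\psi^wU(t,s)v(s)|^{q-1}\,|\psi^wU(t,s)F(s)|\,ds .
$$
Integrate in $(t,z)$, and for each $s$ apply Hölder's inequality and (7). ∎

## 5. Proof of the theorem

The exponent $\delta$ is piecewise linear in $1/p$, with values $0$, $1/q$, $d/2$ at $p=2,q,\infty$. By Hölder's inequality, only $p=\infty$ and $p=q$ need proof. We may assume that $h$ is small.

### Localisation

By (1) and a microlocal partition of unity, it suffices to estimate $v=Bu$, where $B$ is localised to an arbitrarily small neighbourhood $\Omega$ of a given point $\rho_0\in\operatorname{supp}\chi_0$. In coordinates with $x(\rho_0)=0$, this means $B=\varphi\beta^w\varphi$. Here $\beta\in S$ is supported in a compact subset of $\Omega$, and $\varphi(x)$ is a cutoff with small support that equals $1$ near the projection of that subset.

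We choose $\Omega$ and $\operatorname{supp}\varphi$ last. By the composition formula, the quantisation of a symbol vanishing on $\Omega$ sends $v$ to $O_{\mathscr S}(h^\infty)$.

Cut off the $p_j$ away from $\rho_0$, so that they become real functions in $C_c^\infty(\mathbb R^{2n})$, and put $X_j=h^{-1}p_j^w$. The operators $p_j^w$ and $P_j$ have the same principal symbol on $\Omega$. Hence
$$
X_jB=B\,h^{-1}P_j+B'
$$
up to an $O(h^\infty)$ smoothing operator, where $B'$ has the same form as $B$. Move $B$ to the left through $X_1^{k_1}\cdots X_r^{k_r}$ by this rule. The surviving factors $P_j$ keep their order, so (1) gives
$$
\|X_1^{k_1}\cdots X_r^{k_r}v\|_2\lesssim_k1 .\tag{8}
$$
Let $\chi\in C_c^\infty$ equal $1$ near $\rho_0$ and have small support. Then $v=\chi^wv+O_{\mathscr S}(h^\infty)$.

Suppose that $p_j(\rho_0)\ne0$ for some $j$. Divide $\chi^w$ by $(p_j^w)^n$ using (C2). Then (8) gives $\|v\|_2\lesssim h^n$, and (C3) gives $\|v\|_\infty\lesssim h^{n/2}$. These bounds are stronger than required.

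We may therefore assume $\mathbf p(\rho_0)=0$. By (A), a linear change of coordinates arranges that
$$
\partial_{\xi'}\mathbf p(\rho_0)=I,\qquad\partial_\zeta\mathbf p(\rho_0)=0 .\tag{9}
$$

### The exponent $p=\infty$

Proposition 1 and (8) give
$$
\sup_{x'}\|v(x',\cdot)\|_{L^2(\mathbb R^d)}\lesssim1 .\tag{10}
$$
If $d=0$, this is the desired bound. Otherwise take a real cutoff $\psi(z,\zeta)$ with small support that equals $1$ near the $(z,\zeta)$ component of $\rho_0$. Then $v=\psi^wv+O_{\mathscr S}(h^\infty)$. Applying (C3) in the variable $z$ to (10) gives $\|v\|_\infty\lesssim h^{-d/2}$.

### The exponent $p=q$

Take $j$ as in (B). By (9), the matrix $H=\partial_\zeta^2p_j(\rho_0)$ is invertible, and $(x,\mathbf p,\zeta)$ are coordinates near $\rho_0$. Taylor's formula for the function $\xi_j$ at $\mathbf p=0$ gives real smooth functions $a,e_1,\dots,e_r$ with
$$
\xi_j+a(x,\zeta)=\sum_ke_kp_k\qquad\text{near }\rho_0 .\tag{11}
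$$
Differentiating (11) in $\xi'$ at $\rho_0$ and using (9) gives $e_k(\rho_0)=\delta_{jk}$. Differentiating twice in $\zeta$ then gives $\partial_\zeta^2a(\rho_0)=H$.

Extend $a$ and the $e_k$ to real compactly supported functions of their variables. By (11), (C1) and (8),
$$
F:=(D_{x_j}+h^{-1}a^w)v=\sum_ke_k^wX_kv+O_{L^2}(1)=O_{L^2}(1).
$$

The symbol $a$ does not depend on $\xi'$, so $a^w$ acts in $z$ for each fixed $x'$. Regard $t=x_j$ as time and the other components of $x'$ as parameters. If $\operatorname{supp}\psi$ is small, Proposition 2 applies uniformly for small values of these parameters. Choose $\operatorname{supp}\varphi$ so small that, on it, the parameters lie in this range and $x_j\in J$.

Integrate the conclusion of Proposition 2 over the parameters. Then use (10) and Cauchy–Schwarz:
$$
\|\psi^wv\|_q^q\lesssim h^{-1}\int\|v(x',\cdot)\|_2^{q-1}\|F(x',\cdot)\|_2\,dx'
\lesssim h^{-1}\|v\|_2\|F\|_2\lesssim h^{-1}.
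$$
Thus $\|v\|_q\lesssim h^{-1/q}$, and the theorem is proved. ∎
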